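\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\mc#1{\mathcal{#1}}
\def\mf#1{\mathfrak{#1}}
\def\tx#1{\mathrm{#1}}
\def\<{\langle}
\def\>{\rangle}
\def\tG{\tilde G}
\def\tp{\tilde\pi}
\def\tS{\tilde{\mathcal{S}}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fct}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\large\sc Endoscopic classification for special unitary groups\\ in odd dimension\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the representations of the special unitary group of an odd-dimensional Hermitian space. Starting from the classification for unitary groups, we parametrize the local $L$-packets, prove the endoscopic character identities for tempered parameters, and prove the multiplicity formula of Kottwitz and Arthur. The formula is obtained for the whole discrete spectrum of the quasi-split group, and for all generic parameters in general. These results rest on a product formula for the operators that intertwine a representation of the unitary group with its twists by characters.
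\end{abstract}

\tableofcontents

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields and let $G$ be the special unitary group of an $n$-dimensional Hermitian space over $E$. Kottwitz \cite[\S12]{Kot84} and Arthur \cite{Art89} have predicted how the discrete spectrum of $G$ decomposes. To each discrete parameter $\psi$ there should belong a finite group $\mc{S}_\psi$, a sign character $\epsilon_\psi$ of it, and a packet $\Pi_\psi$ of representations of $G(\A)$. Each $\pi\in\Pi_\psi$ should determine a character $\<-,\pi\>$ of $\mc{S}_\psi$, which is a product of local characters governed by endoscopic transfer. The multiplicity of $\pi$ should then be the sum over $\psi$ of the integers
\begin{equation}\label{eq:m}
m(\psi,\pi)=|\mc{S}_\psi|^{-1}\sum_{s\in\mc{S}_\psi}\epsilon_\psi(s)\<s,\pi\>.
\end{equation}

For the unitary group $\tG$, such a classification has been developed by Rogawski \cite{Rog90}, Mok \cite{Mok15}, Kaletha-Minguez-Shin-White \cite{KMSW}, and Chen-Zou \cite{CZ}. It does not descend formally to $G$, which has endoscopic groups that $\tG$ lacks. The analogous descent from $\tx{GL}_n$ to $\tx{SL}_n$, including inner forms, is the subject of the work of Labesse-Langlands \cite{LL79} and Hiraga-Saito \cite{HS12}. We know of no such treatment of special unitary groups, even for $n=3$. The goal of this paper is to give one for all odd $n$.

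The difficulty is the following. Let $\tp$ be a discrete automorphic representation of $\tG$ that is isomorphic to its twist by an automorphic character $\omega$. Multiplication by $\omega$ is an operator on $\tp$, and these operators decide which constituents of $\tp|_{G(\A)}$ survive the restriction of automorphic forms. Each of them is a tensor product of local operators, but the local operators are only determined up to scalars. For $\tx{GL}_n$ one fixes the scalars using Whittaker functionals. Most members of a packet for $\tG$ have no such functional. Moreover, the groups $\mc{S}_\psi$ need not be abelian.

We give a normalization of the local operators that applies to all irreducible representations, and prove that it satisfies a product formula (Theorem \ref{thm:prod}). From it we deduce the following.
\begin{enumerate}
\item Each local $L$-packet of $G$ at a finite place is in explicit bijection with the irreducible representations of the local group $\mc{S}_\psi$ (Theorem \ref{thm:loc}).
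\item Formula \eqref{eq:m} holds for every parameter if $G$ is quasi-split, and for every generic parameter in general (Theorem \ref{thm:mult}).
\item The local pairing satisfies the endoscopic character identities for tempered parameters (Theorem \ref{thm:char}).
\end{enumerate}

Let us describe the normalization. Choose a basis in which the Hermitian form has coefficients in $F$. Conjugation of matrix entries is then an automorphism $c$ of $\tG$, and it takes every irreducible representation to its contragredient. Thus each local component $\tp_v$ carries a bilinear form invariant under the pairs $(g,c(g))$. Asking an operator to preserve this form determines it up to sign. Since $\omega^n=1$ and $n$ is odd, exactly one of the two choices has odd order. Globally the form is $\int f_1(g)f_2(c(g))\,dg$, and multiplication by $\omega$ preserves it because $c$ inverts the determinant. So the global operator meets the same two conditions as the product of the local ones.

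For example, let $n=3$, let $\omega$ have order $3$, and let $\psi$ be the sum of the three powers of $\omega$. Then $\mc{S}_\psi$ is the alternating group $A_4$. The same is true locally at a non-split place with $\omega_v\neq1$. There the packet of $\tG$ has four members. The generic one breaks into three pieces on $G$, and these match the linear characters of $A_4$. The other three members have one and the same irreducible restriction, which matches the character of degree $3$. If $\pi$ has this last component at $t\geq1$ places, and matches the trivial character elsewhere, then $m(\psi,\pi)=(3^{t-1}+(-1)^t)/4$.

We should be clear about the scope of these results. We do not treat even $n$, where our conditions leave a sign undetermined, nor the inner forms attached to division algebras. Section \ref{sec:res} is unconditional. Section \ref{sec:app} uses the classification for $\tG$ and the stable trace formula of \cite{MW16}, and so shares their dependence on the twisted weighted fundamental lemma; see \cite{AGIKMS}.

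The paper is organized as follows. Subsections \ref{sub:norm} and \ref{sub:locres} define the normalized operators and use them to decompose local restrictions. Subsection \ref{sub:globres} expresses the discrete spectrum of $G$ in terms of that of $\tG$, and Subsection \ref{sub:prod} proves the product formula. After recalling the classification for $\tG$ in Subsection \ref{sub:facts}, we prove the three results above in Subsections \ref{sub:pair}, \ref{sub:mult} and \ref{sub:char}. The appendix contains two globalization lemmas.

Finally we indicate what is borrowed. The duality property of $c$ is due to M\oe glin-Vign\'eras-Waldspurger \cite{MVW87}. Adler and Prasad used involutions of this kind to prove that certain restrictions are multiplicity free \cite{AP06}, and studied restriction to special unitary groups in \cite{AP19}. Proposition \ref{pro:res} adapts to the discrete spectrum a result on cusp forms from \cite[Ch. 4]{HS12}; see also \cite{LS19}. The passage between endoscopy for $G$ and endoscopy for $\tG$ twisted by a character follows \cite{HS12} and Xu \cite{Xu16}. Deducing local identities from a global comparison is the method of \cite{AC89,Art13,Mok15}. The new ingredient is the normalization and its product formula. It lets us obtain the multiplicity formula first, without any further use of the trace formula, and the character identities afterwards.

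\section{Notation}

We fix a quadratic extension $E/F$ of number fields, with conjugation $x\mapsto\bar x$, and an odd integer $n$. We write $\A$ for the adeles of $F$. Let $h^*$ be the anti-diagonal $n\times n$ matrix with entries $1,-1,\dots,1$. Fix a symmetric matrix $h\in\tx{GL}_n(F)$ with $\det h=\det h^*$. Let $\tG$ and $G$ be the unitary and special unitary groups of the Hermitian form on $E^n$ with matrix $h$. Every special unitary group in $n$ variables arises in this way, as one sees by diagonalizing and rescaling the form. When $G$ is quasi-split we take $h=h^*$. We set $c(g)=\bar g$. This is an involution of $\tG$ defined over $F$.

Let $D$ be the norm-one torus of $E/F$. The map $\det:\tG\to D$ has a section over $F$. On the center $Z\cong D$ of $\tG$ it is the $n$-th power map. We regard characters of $D$, local or global, as characters of $\tG$. Let $\Omega$ be the character group of the compact group $D(F)\backslash D(\A)$. For a character $\omega$ of $D$ we put $\omega_E(x)=\omega(x/\bar x)$.

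In local discussions we write $k=F_v$ and $K=E\otimes_FF_v$. Representations are admissible. At archimedean places they are Harish-Chandra modules for a $c$-stable maximal compact subgroup.

When $h=h^*$ we use the following Whittaker datum. Choose a non-trivial character $\chi_0$ of $\A/F$ and $\delta\in E^\times$ with $\bar\delta=-\delta$. For $u$ upper triangular unipotent put
\[ \mf{w}(u)=\chi_0\Big(\tx{tr}_{E/F}\Big(\delta\sum_{i\leq(n-1)/2}u_{i,i+1}\Big)\Big). \]
Then $\mf{w}\circ c=\mf{w}^{-1}$.

\section{Restriction to the derived subgroup}\label{sec:res}

\subsection{Normalized intertwining operators}\label{sub:norm}

We will need the construction of this subsection also for Levi subgroups of $\tG$, so we give it in some generality. Let $M$ be the group of $k$-points of a connected reductive group. We call an involution $c$ of $M$ a \emph{duality} if $\sigma\circ c\cong\sigma^\vee$ for all irreducible $\sigma$. Fix a duality $c$ and an irreducible $\sigma$. There is a non-degenerate bilinear form $B$ on $\sigma$, unique up to scalar, with
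\[ B(\sigma(g)x,\sigma(c(g))y)=B(x,y). \]

\begin{dfn}
Let $\omega$ be a character of $M$ of odd order with $\sigma\otimes\omega\cong\sigma$. An \emph{$\omega$-intertwiner} is a linear automorphism $A$ of $\sigma$ with $\sigma(g)A=\omega(g)A\sigma(g)$. It is \emph{normalized} if it preserves $B$ and has odd order.
\end{dfn}

\begin{lem}\label{lem:norm}
There is a unique normalized $\omega$-intertwiner $A_\omega$, and $A_\omega A_{\omega'}=A_{\omega\omega'}$.
\end{lem}
\begin{proof}
Let $A$ be any $\omega$-intertwiner. It is unique up to scalar. Since $\omega\circ c=\omega^{-1}$, the form $B(Ax,Ay)$ has the same invariance as $B$. We may thus rescale $A$ so that it preserves $B$, and this determines it up to sign. If $d$ is the order of $\omega$, then $A^d$ is a scalar preserving $B$, hence is $\pm1$. So exactly one of $\pm A$ has odd order.

The commutator of $A_\omega$ and $A_{\omega'}$ is a scalar preserving $B$, and its $d$-th power is $1$. It is therefore trivial, and $A_\omega A_{\omega'}$ is normalized.
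\end{proof}

The twisted character of $(\sigma,A)$ is the non-zero distribution $f\mapsto\tx{tr}(\sigma(f)A)$. Twisted characters of inequivalent $\sigma$ are linearly independent. We call a distribution $\Theta$ \emph{real} if $\Theta(\overline{f\circ c})=\overline{\Theta(f)}$.

\begin{lem}\label{lem:real}
Assume that $\sigma$ is unitary.
\begin{enumerate}
\item An $\omega$-intertwiner of odd order is normalized if and only if its twisted character is real.
\item If $\lambda$ is a Whittaker functional on $\sigma$ for a datum $\mf{w}$ with $\mf{w}\circ c=\mf{w}^{-1}$, then $\lambda\circ A_\omega=\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(-,-)$ be the invariant inner product. Define an anti-linear bijection $J$ by $B(x,y)=(x,Jy)$, so that $J\sigma(c(g))=\sigma(g)J$. The operator $A_\omega$ rescales the inner product and has finite order, so it is unitary. Hence it commutes with $J$, and
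\[ J\sigma(f)A_\omega J^{-1}=\sigma(\overline{f\circ c})A_\omega. \]
Thus the twisted character of $A_\omega$ is real. Any other intertwiner of odd order is $A_\omega$ times a non-real root of unity. This proves the first claim.

By uniqueness of Whittaker functionals, $\lambda\circ A_\omega=\zeta\lambda$ with $\zeta$ of odd order. Now $\overline{\lambda\circ J}$ is also a $\mf{w}$-Whittaker functional, and $A_\omega$ acts on it by $\bar\zeta$. So $\zeta=\bar\zeta$, which forces $\zeta=1$.
\end{proof}

\subsection{Local restriction}\label{sub:locres}

The following lemma is well known, see \cite[Ch. 4]{MVW87}. We include a proof that covers all places at once.

\begin{lem}\label{lem:mvw}
The involution $c(g)=\bar g$ is a duality of $\tG(k)$.
\end{lem}
\begin{proof}
By Harish-Chandra's regularity theorem for characters, it suffices to show that $\bar g$ is $\tG(k)$-conjugate to $g^{-1}$ when $g$ has distinct eigenvalues. The space $K^n$ is then free of rank one over $K[g]$, say with generator $e$. The adjoint $x\mapsto x^*$ preserves $K[g]$ and sends $g$ to $g^{-1}$. The map $xe\mapsto x^*e$ is conjugate-linear, conjugates the values of the Hermitian form, and intertwines $g$ with $g^{-1}$. Composing it with conjugation of coordinates gives the required element of $\tG(k)$.
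\end{proof}

The group $Q=\tG(k)/Z(k)G(k)=D(k)/D(k)^n$ is finite, abelian, and killed by $n$. It is trivial when $k$ is archimedean. For an irreducible representation $\tp$ of $\tG(k)$, let $X(\tp)$ be the group of characters $\omega$ of $D(k)$ with $\tp\otimes\omega\cong\tp$. Central characters show that these are characters of $Q$. By Lemma \ref{lem:norm}, $X(\tp)$ acts on $\tp$ through the operators $A_\omega$. We write $\tp[\chi]$ for the eigenspace belonging to a character $\chi$ of $X(\tp)$.

\begin{pro}\label{pro:locres}
The spaces $\tp[\chi]$ are irreducible and pairwise inequivalent representations of $G(k)$. Two irreducible representations of $\tG(k)$ whose restrictions share a constituent are twists of each other.
\end{pro}
\begin{proof}
The restriction of $\tp$ is semi-simple of finite length, because $Q$ is finite. The group $Q$ acts by conjugation on the commutant of $G(k)$, and its eigenvectors are precisely the $\omega$-intertwiners. So the $A_\omega$ form a basis of the commutant, which is thus the group algebra of $X(\tp)$. This gives the first claim.

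If $\tp$ and $\tp'$ share a constituent, their central characters agree on $Z(k)\cap G(k)$. After a twist they agree on $Z(k)$. Then $Q$ acts on $\tx{Hom}_{G(k)}(\tp,\tp')$, and an eigenvector gives the second claim.
\end{proof}

Twisting $\tp$ by a character changes neither $X(\tp)$, nor $B$, nor $A_\omega$. For $\pi=\tp[\chi]$, the group $X(\pi):=X(\tp)$ and the character $\chi_\pi:=\chi$ therefore depend only on $\pi$.

\begin{lem}\label{lem:unr}
Assume that $v$ is finite and unramified in $E$, and that $h\in\tx{GL}_n(O_k)$. If $e\in\tp$ is a non-zero vector fixed by $\tG(O_k)$, then $\tp^{G(O_k)}=\C e$ and $e\in\tp[1]$.
\end{lem}
\begin{proof}
The space $\tp^{G(O_k)}$ is a sum of eigenspaces for $D(O_k)$. If a character occurs in it, extend it to a character $\mu$ of $D(k)$. Then $\tp$ and $\tp\otimes\mu^{-1}$ are both unramified. Uniqueness of cuspidal support shows that $\mu$ is unramified, which proves the first claim. Consequently $A_\omega e=\zeta e$ with $\zeta$ of odd order. Since $c$ preserves $\tG(O_k)$ we have $B(e,e)\neq0$. So $\zeta^2=1$, and $\zeta=1$.
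\end{proof}

\subsection{Restriction of automorphic forms}\label{sub:globres}

Let $\mc{A}(\tG)$ and $\mc{A}(G)$ be the spaces of square-integrable automorphic forms. They are semi-simple, with the same multiplicities as the discrete spectra. The group $\Omega$ acts on $\mc{A}(\tG)$ by $M_\omega f=\omega\cdot f$, and this action commutes with that of $G(\A)$.

\begin{pro}\label{pro:res}
Restriction of functions identifies $\mc{A}(G)$ with the space of $\Omega$-coinvariants of $\mc{A}(\tG)$.
\end{pro}
\begin{proof}
Put $C=Z\cap G$. Let $U\subset\tG(\A_f)$ be a compact open subgroup. Since $D(F_\infty)$ is $n$-divisible, the set
\[ \mc{U}=\tG(F)Z(F_\infty)G(\A)U \]
is the preimage of an open subgroup of $D(F)\backslash D(\A)$. Its characteristic function $1_\mc{U}$ is thus a linear combination of elements of $\Omega$, with coefficients summing to $1$.

Let $f\in\mc{A}(\tG)$ have a central character and be fixed by $U$. The integral of $|f|^2$ over the fibers of $\det$ is an integrable function on $D(F)\backslash D(\A)$ that is invariant under an open subgroup. It is therefore finite everywhere. So restriction maps $\mc{A}(\tG)$ to $\mc{A}(G)$, and it visibly factors through the coinvariants.

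For injectivity, suppose that $f$ restricts to zero, and decompose it according to central characters. We may assume that these all agree on $C(\A)$. By Lemma \ref{lem:gw}, the kernel of $Z(\A)\to D(F)\backslash D(\A)$ is $Z(F)C(\A)$. Hence any two of the central characters differ by the restriction of an element of $\Omega$. Without changing the class of $f$ in the coinvariants, we may thus assume that $f$ has a central character. If $U$ fixes $f$, then $f$ vanishes on $\mc{U}$. So $f=(1-1_\mc{U})f$, and its class is zero.

For surjectivity, let $f\in\mc{A}(G)$ be an eigenvector for the compact group $C(\A)$. Extend its eigencharacter to a character $\zeta$ of $Z(F)\backslash Z(\A)$. Choose a compact open subgroup $U_0\subset\tG(\A_f)$ such that $U_0\cap G(\A_f)$ fixes $f$ and $\zeta$ is trivial on $U_0\cap Z(\A_f)$. Put $\Lambda=Z(F)\cap U_0$. By Chevalley's theorem on congruence subgroups of unit groups, there is an open subgroup $U\subset U_0$ with $D(F)\cap\det U\subset\Lambda^n$. Define $\tilde f$ to be zero outside $\mc{U}$, and on $\mc{U}$ put
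\[ \tilde f(\gamma zgu)=\zeta(z)f(g). \]

To see that this is well-defined, suppose that $\gamma zgu=g'\in G(\A)$. Then $\det\gamma\in\Lambda^n$, so $\gamma=\gamma'\lambda$ with $\gamma'\in G(F)$ and $\lambda\in\Lambda$. Thus $g'=\gamma'g(\lambda_\infty z)(\lambda_fu)$, where $\lambda_\infty z\in C(F_\infty)$ and $\lambda_fu\in U_0\cap G(\A_f)$. As $\zeta(\lambda_\infty)=\zeta(\lambda_f)^{-1}=1$, we get $f(g')=\zeta(z)f(g)$, as required. The function $\tilde f$ lies in $\mc{A}(\tG)$ and restricts to $f$.
\end{proof}

\subsection{The product formula}\label{sub:prod}

Let $\tp=\otimes_v\tp_v$ occur in $\mc{A}(\tG)$, and let $\mc{A}[\tp]$ be its isotypic component. Let $X(\tp)$ be the group of $\omega\in\Omega$ with $\tp\otimes\omega\cong\tp$. Its elements satisfy $\omega^n=1$ and are unramified wherever $\tp$ is, so it is finite. For $\omega\in X(\tp)$, the operator $\otimes_vA_{\omega_v}$ is defined by Lemma \ref{lem:unr}.

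\begin{thm}\label{thm:prod}
Assume that $\tp$ has multiplicity one in $\mc{A}(\tG)$. Then for each $\omega\in X(\tp)$ we have $M_\omega=\otimes_vA_{\omega_v}$ on $\mc{A}[\tp]$.
\end{thm}
\begin{proof}
Consider on $\mc{A}[\tp]$ the bilinear form
\[ B(f_1,f_2)=\int_{\tG(F)\backslash\tG(\A)}f_1(g)f_2(c(g))\,dg. \]
Since $\tp$ is unitary, Lemma \ref{lem:mvw} shows that $f\mapsto\overline{f\circ c}$ preserves $\mc{A}[\tp]$. We have $B(f,\overline{f\circ c})=\|f\|^2$, so $B\neq0$. The form $B$ is invariant under the pairs $(g,c(g))$, hence is a multiple of the product of the local forms. It is therefore preserved by $\otimes_vA_{\omega_v}$. It is also preserved by $M_\omega$, because $\omega(g)\omega(c(g))=1$.

Both operators are $\omega$-intertwiners of an irreducible representation, so they differ by a scalar $\zeta$. Both preserve $B$, so $\zeta^2=1$. Both have trivial $n$-th power, so $\zeta^n=1$. Hence $\zeta=1$.
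\end{proof}

By Proposition \ref{pro:locres} and Lemma \ref{lem:unr}, the restriction of $\tp$ to $G(\A)$ is the multiplicity-free sum of the representations $\pi=\otimes_v\tp_v[\chi_v]$ with $\chi_v=1$ for almost all $v$. For such a $\pi$ and $\omega\in X(\tp)$ put $\chi_\pi(\omega)=\prod_v\chi_{\pi_v}(\omega_v)$.

\begin{cor}\label{cor:prod}
The space $\mc{A}(G)$ is the direct sum of the images of the $\mc{A}[\tp]$, where $\tp$ runs over representatives for the $\Omega$-orbits. If $\tp$ has multiplicity one, its image is the sum of those constituents $\pi$ of $\tp|_{G(\A)}$ for which $\chi_\pi$ is trivial on $X(\tp)$.
\end{cor}
\begin{proof}
The group $\Omega$ permutes the summands $\mc{A}[\tp]$, with stabilizers $X(\tp)$. The $\Omega$-coinvariants of $\mc{A}(\tG)$ are thus the sum over the orbits of the $X(\tp)$-coinvariants of $\mc{A}[\tp]$. Now apply Proposition \ref{pro:res} and Theorem \ref{thm:prod}.
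\end{proof}

\section{Applications to packets and multiplicities}\label{sec:app}

\subsection{The classification for unitary groups}\label{sub:facts}

Let $\Psi$ be the set of formal sums $\psi=\boxplus_{i\in I}\tau_i[d_i]$ of the following kind. Each $\tau_i$ is a conjugate self-dual cuspidal representation of $\tx{GL}_{n_i}(\A_E)$ of sign $(-1)^{d_i-1}$, the pairs $(\tau_i,d_i)$ are distinct, and $\sum n_id_i=n$. We call $\psi$ \emph{generic} if all $d_i=1$. The group $\Omega$ acts on $\Psi$ by twisting each $\tau_i$ by $\omega_E$.

Put $\tS_\psi=\{\pm1\}^I/\{\pm1\}$. Arthur's character $\tilde\epsilon_\psi$ of this group is defined in terms of the $d_i$ and the root numbers $\epsilon(\frac12,\tau_i\times\tau_j^\vee)$. In particular it is unchanged by twisting.

A local parameter is a homomorphism $\psi:L_k\times\tx{SL}_2(\C)\to\tx{GL}_n(\C)\rtimes W_k$, where $L_k$ is the local Langlands group. It is \emph{generic} if it is trivial on $\tx{SL}_2(\C)$, and \emph{tempered} if it is also bounded. Let $\tilde S_\psi$ be its centralizer in $\tx{GL}_n(\C)$, and let $\tS_\psi$ be the component group of the image of $\tilde S_\psi$ in $\tx{PGL}_n(\C)$.

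If $K$ is split, then $\tS_\psi=1$. Otherwise $\pi_0(\tilde S_\psi)$ is a product of copies of $\{\pm1\}$, one for each conjugate-orthogonal irreducible constituent $\rho$ of the restriction of $\psi$ to $K$. A global $\psi$ has localizations $\psi_v$ and maps $\tS_\psi\to\tS_{\psi_v}$. The image of the $i$-th generator has $\rho$-coordinate $-1$ exactly when $\rho$ has odd multiplicity in $\tau_i[d_i]_v$.

We regard $\tG$ as a pure inner form of the quasi-split group by means of $h$. Since $\det h=\det h^*$, the local pairings are trivial on scalar matrices. From now on we consider only those $\psi\in\Psi$ for which
\begin{equation}\label{eq:range}
\psi\text{ is generic}\qquad\text{or}\qquad h=h^*.
\end{equation}
Local parameters will be either tempered or localizations of such $\psi$.

\begin{fct}\label{fct:loc}
To a local parameter $\psi$ belongs a finite set $\tilde\Pi_\psi$ of irreducible representations of $\tG(k)$, each equipped with a character $\<-,\tp\>$ of $\tS_\psi$. If $\psi$ is generic, then $\tilde\Pi_\psi$ is the fiber over $\psi$ of the Langlands correspondence. In that case $\tp\mapsto\<-,\tp\>$ is injective, and it is bijective when $k$ is non-archimedean.
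\end{fct}

\begin{fct}\label{fct:glob}
We have $\mc{A}(\tG)=\bigoplus_{\psi\in\Psi}\mc{A}_\psi(\tG)$, where $\mc{A}_\psi(\tG)$ is the part having the Satake parameters of $\psi$ almost everywhere. Assume \eqref{eq:range}. For almost all $v$, exactly one member of $\tilde\Pi_{\psi_v}$ is a twist of an unramified representation. This member is unramified and has trivial character. Let $\tilde\Pi_\psi$ be the restricted product of the local packets with respect to these members. Then $\mc{A}_\psi(\tG)$ is the multiplicity-free sum of those $\tp\in\tilde\Pi_\psi$ for which $\<-,\tp\>:=\prod_v\<-,\tp_v\>$ equals $\tilde\epsilon_\psi$ on $\tS_\psi$.
\end{fct}

For $h=h^*$ these are Theorems 2.5.1 and 2.5.2 of \cite{Mok15}, and for general $h$ see \cite{KMSW,CZ}. For non-generic $\psi$ we have incorporated three supplements. Local packets are multiplicity free \cite{Moe11a,MR19}. The induced representations used to define them at possibly non-tempered places are irreducible \cite{Moe11b,GI19}. All members of a non-archimedean packet have the same extended cuspidal support \cite{Moe09}.

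We identify characters of $D(k)$ with classes of cocycles of $W_k$ valued in the center of $\tx{GL}_n(\C)$. Multiplying $\psi$ by such a cocycle does not change $\tilde S_\psi$.

\begin{lem}\label{lem:twist}
If the cocycle $a$ represents $\omega$, then $\tilde\Pi_{a\psi}=\tilde\Pi_\psi\otimes\omega$ and $\<x,\tp\otimes\omega\>_{a\psi}=\<x,\tp\>_\psi$.
\end{lem}
\begin{proof}
This is clear when $K$ is split. Otherwise the packets and pairings are determined by parabolic induction, by twisted transfer to $\tx{GL}_n(K)$, and by transfer from the endoscopic groups $\tx{U}(n_1)\times\tx{U}(n_2)$. Induction commutes with twisting.

Related elements of $\tG$ and of an endoscopic group have the same determinant. So the transfer of functions commutes with multiplication by $\omega\circ\det$.

A norm of $\delta\in\tx{GL}_n(K)$ has determinant $\det\delta/\overline{\det\delta}$. So twisted transfer matches multiplication by $\omega$ with multiplication by $\omega_E$. The character $\omega_E\circ\det$ is trivial on unipotent elements and is fixed by the outer automorphism, so it does not alter the Whittaker normalization of that automorphism. Thus twisting carries the identities that define $\tilde\Pi_\psi$ into those that define $\tilde\Pi_{a\psi}$.
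\end{proof}

\subsection{The local pairing}\label{sub:pair}

Let $\psi$ be a local parameter. Its projection to $\tx{PGL}_n(\C)\rtimes W_k$ is a parameter for $G$. Let $S_\psi\subset\tx{PGL}_n(\C)$ be the centralizer of the projection, and put $\mc{S}_\psi=\pi_0(S_\psi)$. If $\tilde s\in\tx{GL}_n(\C)$ lifts $s\in S_\psi$, then $\tilde s\psi\tilde s^{-1}=a\psi$ for a central cocycle $a$. Its class $\omega_s$ depends only on $s$. We obtain an exact sequence
\begin{equation}\label{eq:seq}
1\to\tS_\psi\to\mc{S}_\psi\to X(\psi)\to1,
\end{equation}
where $X(\psi)$ is the group of characters of $D(k)$ that fix the class of $\psi$. Taking determinants shows that $X(\psi)$ is killed by $n$. Conjugation by $\tilde s$ and Lemma \ref{lem:twist} give two identifications of the pairing for $\psi$ with that for $a\psi$. Comparing them, we find that $X(\psi)$ acts on $\tilde\Pi_\psi$ by twisting, and that
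\begin{equation}\label{eq:conj}
\<x,\tp\otimes\omega_s\>=\<sxs^{-1},\tp\>,\qquad x\in\tS_\psi,\ s\in\mc{S}_\psi.
\end{equation}

\begin{lem}\label{lem:sign}
Let $\mc{S}$ be an extension of a finite abelian group killed by $n$ by an elementary abelian $2$-group $\tS$. If $\eta$ is an $\mc{S}$-invariant character of $\tS$, then $s\mapsto\eta(s^n)$ is the unique extension of $\eta$ to a sign character of $\mc{S}$.
\end{lem}
\begin{proof}
The group $\mc{S}/\ker\eta$ is a central extension of a group of odd order by a group of order at most $2$. It is thus their direct product, and $s\mapsto s^n$ is the projection onto the latter.
\end{proof}

\begin{dfn}\label{dfn:pair}
Let $\Pi_\psi$ be the set of irreducible representations of $G(k)$ that occur in a member of $\tilde\Pi_\psi$. For $\pi\in\Pi_\psi$ let $P(\pi)$ be the set of members in which it occurs. For $s\in\mc{S}_\psi$ put
\[ \<s,\pi\>=\begin{cases}\chi_\pi(\omega_s)\sum_{\tp\in P(\pi)}\<s^n,\tp\>,&\omega_s\in X(\pi),\\ 0,&\text{otherwise.}\end{cases} \]
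\end{dfn}

By Lemma \ref{lem:twist}, the packet and the pairing depend only on the parameter of $G$ determined by $\psi$.

\begin{thm}\label{thm:loc}
The function $\<-,\pi\>$ is the character of a representation of $\mc{S}_\psi$. If $\psi$ is generic, then $\pi\mapsto\<-,\pi\>$ is an injection of $\Pi_\psi$ into the set of irreducible characters of $\mc{S}_\psi$. It is a bijection when $k$ is non-archimedean.
\end{thm}
\begin{proof}
The group $X(\psi)$ acts on $P(\pi)$, and every stabilizer equals $X_0=X(\psi)\cap X(\pi)$. Let $\mc{S}_0$ be the preimage of $X_0$ in $\mc{S}_\psi$. It is a normal subgroup. For $\tp\in P(\pi)$, equation \eqref{eq:conj} and Lemma \ref{lem:sign} show that
\[ \eta_{\tp,\pi}(s)=\chi_\pi(\omega_s)\<s^n,\tp\> \]
is a linear character of $\mc{S}_0$. By \eqref{eq:conj}, its conjugates are obtained by letting $\tp$ run through its $X(\psi)$-orbit. Hence $\<-,\pi\>$ is the sum, over the orbits in $P(\pi)$, of the characters induced from the $\eta_{\tp,\pi}$.

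Now let $\psi$ be generic. Since $L$-packets are disjoint, a character that takes one member of $\tilde\Pi_\psi$ to another lies in $X(\psi)$. So $X_0=X(\pi)$, and $P(\pi)$ is a single orbit by Proposition \ref{pro:locres}. The injectivity in Fact \ref{fct:loc} shows that $\mc{S}_0$ is the full stabilizer of $\<-,\tp\>$.

As $\pi$ runs over the constituents of $\tp$, the character $\chi_\pi$ runs over all characters of $X_0$. So $\eta_{\tp,\pi}$ runs over all extensions of $\<-,\tp\>$ to $\mc{S}_0$. By Clifford theory, induction takes these bijectively to the irreducible characters of $\mc{S}_\psi$ lying over the orbit of $\<-,\tp\>$. The remaining claims follow from Fact \ref{fct:loc}.
\end{proof}

\subsection{The multiplicity formula}\label{sub:mult}

The center of $\tx{PGL}_n(\C)$ is trivial, so equivalence of global parameters for $G$ is simply conjugacy. Accordingly we take $\Psi/\Omega$ as the set of discrete parameters of $G$.

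Let $\psi\in\Psi$ and let $X(\psi)$ be its stabilizer in $\Omega$. The product of the central characters of the $\tau_i$, raised to the powers $d_i$, shows that $X(\psi)$ is killed by $n$. Its elements are unramified wherever $\psi$ is, so it is finite. Let $\omega\in X(\psi)$ act on $I$, and hence on $\tS_\psi$, by sending $\tau_i[d_i]$ to $(\tau_i\otimes\omega_E^{-1})[d_i]$. We define
\[ \mc{S}_\psi=\tS_\psi\rtimes X(\psi),\qquad\epsilon_\psi(s)=\tilde\epsilon_\psi(s^n), \]
and write $\omega_s$ for the image of $s$ in $X(\psi)$. By Lemma \ref{lem:sign}, $\epsilon_\psi$ is a character.

At a non-split place, a lift of $s\in S_{\psi_v}$ carries the $\rho$-isotypic subspace of $\psi_v$ to the $(\rho\otimes\omega_{s,E}^{-1})$-isotypic subspace. The map $\tS_\psi\to\tS_{\psi_v}$ is therefore equivariant for $X(\psi)\to X(\psi_v)$. The sequence \eqref{eq:seq} splits, because its ends have coprime orders. So these two maps extend to a homomorphism
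\[ \mc{S}_\psi\to\mc{S}_{\psi_v},\qquad s\mapsto s_v. \]
It is unique up to conjugation, as $H^1(X(\psi),\tS_{\psi_v})=0$. For the same reasons of coprimality, these definitions agree with the ones that a global Langlands group would provide.

Let $\Pi_\psi$ be the set of irreducible representations of $G(\A)$ that occur in a member of $\tilde\Pi_\psi$. For $\pi\in\Pi_\psi$ put
\[ \<s,\pi\>=\prod_v\<s_v,\pi_v\>. \]
By Fact \ref{fct:glob} and Lemma \ref{lem:unr}, for almost all $v$ the set $P(\pi_v)$ consists of the unramified member alone, and the factor at $v$ is $1$.

\begin{thm}\label{thm:mult}
Let $\mc{A}_\psi(G)$ be the image of $\mc{A}_\psi(\tG)$ under restriction. Then $\mc{A}(G)=\bigoplus_{\psi\in\Psi/\Omega}\mc{A}_\psi(G)$. If $\psi$ is generic or $G$ is quasi-split, then
\[ \mc{A}_\psi(G)\cong\bigoplus_{\pi\in\Pi_\psi}m(\psi,\pi)\,\pi, \]
with $m(\psi,\pi)$ given by \eqref{eq:m}.
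\end{thm}
\begin{proof}
Satake parameters show that $M_\omega$ carries $\mc{A}_\psi(\tG)$ to $\mc{A}_{\psi\otimes\omega}(\tG)$. The first claim thus follows from Proposition \ref{pro:res}. We also see that a character taking one constituent of $\mc{A}_\psi(\tG)$ to another lies in $X(\psi)$.

Fix $\pi\in\Pi_\psi$. The members of $\tilde\Pi_\psi$ that contain it form the finite set $P=\prod_vP(\pi_v)$. Let $P^\tx{aut}\subset P$ be the subset of those that occur in $\mc{A}_\psi(\tG)$. The group $X(\psi)$ acts on both sets, and every stabilizer equals
\[ X_0=\{\omega\in X(\psi):\omega_v\in X(\pi_v)\text{ for all }v\}. \]
By Corollary \ref{cor:prod}, the multiplicity of $\pi$ in $\mc{A}_\psi(G)$ is zero unless $\chi_\pi$ is trivial on $X_0$. In that case it is the number of orbits in $P^\tx{aut}$, namely
\begin{equation}\label{eq:count}
|P^\tx{aut}|/[X(\psi):X_0].
\end{equation}

On the other hand, $\<-,\pi\>$ vanishes outside the preimage $\mc{S}_0$ of $X_0$. On $\mc{S}_0$ we have
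\[ \epsilon_\psi(s)\<s,\pi\>=\sum_{\tp\in P}\tilde\epsilon_\psi(s^n)\<s^n,\tp\>\chi_\pi(\omega_s). \]
By Lemma \ref{lem:sign} each summand is a linear character of $\mc{S}_0$. It is trivial exactly when $\<-,\tp\>=\tilde\epsilon_\psi$ and $\chi_\pi$ is trivial on $X_0$. By Fact \ref{fct:glob} the first condition means that $\tp\in P^\tx{aut}$. Hence $m(\psi,\pi)$ is zero unless $\chi_\pi$ is trivial on $X_0$. In that case it equals $|P^\tx{aut}|\cdot|\mc{S}_0|/|\mc{S}_\psi|$, which is \eqref{eq:count}.
\end{proof}

\subsection{The character identities}\label{sub:char}

We will now show that the pairing of Definition \ref{dfn:pair} is the one dictated by endoscopy. At an archimedean place $\tG(k)=Z(k)G(k)$, and the identities for $G$ are those for $\tG$. At a finite place $\tG$ is quasi-split, since $n$ is odd. In this subsection we therefore take $h=h^*$.

Let $\varphi$ be a generic local parameter and let $s\in S_\varphi$ be semi-simple. Put $\omega=\omega_s$, and let $\tilde s$ and $a$ be as in Subsection \ref{sub:pair}. The group
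\[ \mc{H}=\{g\in\tx{GL}_n(\C)\rtimes W_k:\tilde sg\tilde s^{-1}=a(g)g\} \]
defines an endoscopic datum for $\tG$ twisted by $\omega$, in the sense of \cite{KS99}. Its endoscopic group $H$ is a product of Weil restrictions of unitary and general linear groups. The parameter $\varphi$ factors through a parameter $\varphi_H$ of $H$, which has a stable character $S\Theta_{\varphi_H}$. Let $f\mapsto f^H$ be the transfer normalized by $\mf{w}$. We compare the distributions
\[ T_{\varphi,s}(f)=S\Theta_{\varphi_H}(f^H),\qquad
\Theta_{\varphi,s}(f)=\sum_{\substack{\tp\in\tilde\Pi_\varphi\\ \tp\otimes\omega\cong\tp}}\<s^n,\tp\>\,\tx{tr}(\tp(f)A_\omega). \]
The conventions in use for transfer factors differ by $s\mapsto s^{-1}$, see \cite{KS12}. We take the one for which these two distributions transform by the same character under conjugation.

\begin{thm}\label{thm:char}
If $\varphi$ is tempered, then $T_{\varphi,s}=\Theta_{\varphi,s}$.
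\end{thm}

Both sides are given by functions on the regular elements. The restriction of $\Theta_{\varphi,s}$ to $G(k)$ is $\sum_{\pi\in\Pi_\varphi}\<s,\pi\>\Theta_\pi$. The restriction of $T_{\varphi,s}$ is the transfer to $G$ of the restricted stable character, taken from the endoscopic group of $G$ attached to $s$, see \cite[\S3]{Xu16}. So the theorem is the endoscopic character identity for $G$.

Two cases are already known.

\begin{fct}\label{fct:known}
\begin{enumerate}
\item The identity $T_{\varphi,s}=\Theta_{\varphi,s}$ holds when $\omega=1$ \cite[Theorem 3.2.1]{Mok15}.
\item For a general linear group over a non-archimedean field, the transfer of $S\Theta_{\varphi_H}$ is the twisted character of the generic representation with parameter $\varphi$, formed with the $\omega$-intertwiner that fixes the Whittaker functional \cite{HH95,HI12}.
\end{enumerate}
\end{fct}

Both statements extend by parabolic induction from tempered parameters to the localizations of generic global ones. By part 2 of Lemma \ref{lem:real}, the second gives $T_{\varphi,s}=\Theta_{\varphi,s}$ when $K$ is split.

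\begin{proof}[Proof of Theorem \ref{thm:char}]
We may assume that $k=F_{v_0}$ is non-archimedean, that $K$ is a field, and that $\omega$ has order $d>1$. We use induction on $n$.

\medskip\noindent\underline{Step 1:} Suppose that the centralizer of $\tilde s$ in $\tilde S_\varphi$ is infinite. It then contains a non-trivial torus. So $\varphi$ and $\tilde s$ come from a Levi subgroup $M=\tx{GL}_r(K)\times\tx{U}(n-2r)$ with $r>0$. The identity for $M$ holds by Fact \ref{fct:known} and the induction hypothesis. Transfer commutes with parabolic descent, so
\[ T_{\varphi,s}(f)=\sum_\sigma\<s^n,\sigma\>\,\tx{tr}\big(I(\sigma)(f)\,I(A)\big). \]
Here $\sigma$ runs over the $\omega$-invariant members of the packet of $M$, and $I$ denotes parabolic induction. The operator $A$ on $\sigma$ fixes the Whittaker functional on the first factor and is normalized on the second. The induced operator is $(I(A)\phi)(g)=\omega(g)A\phi(g)$.

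By \cite{Mok15}, each $\tp\in\tilde\Pi_\varphi$ occurs in exactly one representation induced from the packet of $M$, and it occurs once. If it occurs in $I(\sigma)$, then $\<s^n,\tp\>=\<s^n,\sigma\>$. The constituents moved by $I(A)$ contribute nothing to the trace. It remains to show that $I(A)$ is normalized on the others.

There is a signed permutation matrix $w\in\tG(k)$ such that $\tx{Ad}(w)\circ c$ acts on $M$ by $(g,x)\mapsto(w_r\,{}^tg^{-1}w_r,\bar x)$, where $w_r$ is the anti-diagonal permutation matrix. This is a duality of $M$, and it inverts the Whittaker datum. By Lemma \ref{lem:real}, $A$ is normalized for it, and the twisted character of $(\sigma,A)$ is real.

Induction of twisted characters does not depend on the parabolic subgroup. Moreover $\omega(w)=1$, because $\det w=\pm1$. So the twisted character of $(I(\sigma),I(A))$ is real with respect to $c$. By linear independence, so is the contribution of each constituent. As $I(A)$ has odd order, part 1 of Lemma \ref{lem:real} completes this case.

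We may now assume that the datum is elliptic and that $\varphi_H$ is discrete.

\medskip\noindent\underline{Step 2:} We globalize the datum. By Lemma \ref{lem:gw}, our character is the component at $v_0$ of an element of $\Omega$ of order $d$ that is trivial at all other non-split places. We denote this element also by $\omega$. Let $L/E$ be the cyclic extension cut out by $\omega_E$. Conjugation inverts $\omega_E$, so $L/F$ is dihedral of degree $2d$. Let $F'$ be the fixed field of a reflection. The decomposition group at $v_0$ is all of $\tx{Gal}(L/F)$, so $F'$ has a single place above $v_0$.

The elliptic data have the same description over $F$ and over $k$. Rescale $\tilde s$ so that $a$ is trivial on a lift of our reflection. The multiset of eigenvalues of $\tilde s$ is then stable under multiplication by $\mu_d$ and under inversion. Ellipticity excludes free orbits of this dihedral action. So the eigenvalues lie in $\mu_d\cup-\mu_d$, with multiplicities $m_1$ on $\mu_d$ and $m_2$ on $-\mu_d$, and
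\[ H=\tx{Res}_{F'/F}\big(\tx{U}_{L/F'}(m_1)\times\tx{U}_{L/F'}(m_2)\big),\qquad d(m_1+m_2)=n. \]
The datum is determined by the unordered pair $\{m_1,m_2\}$. We have $m_1\neq m_2$, and we may assume $m_1>0$. In particular our local datum is the localization of a global one.

By Shapiro's lemma, a parameter valued in $\mc{H}$ amounts to a pair of parameters over $L$, of dimensions $m_1$ and $m_2$, that are conjugate-orthogonal for $L/F'$. The resulting parameter of $\tG$ is the sum of their inductions to $E$. We identify $\mc{H}$ with ${}^LH$ by twisting the member of even dimension by a fixed conjugate-symplectic Hecke character of $L$.

An outer automorphism of the datum permutes the eigenvalues, commutes with the dihedral action, and preserves multiplicities. Since $d$ is odd and $m_1\neq m_2$, it is trivial. Unitary groups have Tamagawa number $2$. So the coefficient $\iota(H)$ of $H$ in the stabilization is $1$ if $m_2=0$, and is $1/2$ otherwise.

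\medskip\noindent\underline{Step 3:} We globalize the parameter. Choose a finite non-split place $u\neq v_0$ of $F$. As $\omega_u=1$, the field $F'$ has one place $u'$ of degree one above $u$. This place does not split in $L$, and the other places above $u$ do. Choose also a finite place $u_1$ of $F$ that splits completely in $L$.

For each $i$ with $m_i>0$, Lemma \ref{lem:glob} provides a conjugate-orthogonal cuspidal representation $\tau'_i$ of $\tx{GL}_{m_i}(\A_L)$ with the following local behaviour.
\begin{itemize}
\item Above $v_0$, its parameter is the $i$-th member of $\varphi_H$.
\item At $u'$, its parameter is discrete, and the two parameters have no constituent in common.
\item Above $u_1$, its components are supercuspidal and pairwise inequivalent.
\end{itemize}
By the last condition, the conjugates of $\tau_i'$ under $\tx{Gal}(L/E)$ are distinct. So its automorphic induction $\tau_i$ to $E$ is cuspidal. It is invariant under twisting by $\omega_E$, and its local parameters are the induced ones \cite{AC89,Hen12}.

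The representation $\tau_i$ is conjugate self-dual. Its parameter at $u$ is that of $\tau'_i$ at $u'$, plus the sum of some parameter and its conjugate dual. So it has a conjugate-orthogonal constituent of odd multiplicity, and $\tau_i$ must be conjugate-orthogonal. Thus $\psi=\boxplus_i\tau_i$ is a generic element of $\Psi$ with $\psi_{v_0}=\varphi$.

Let $s\in\tx{PGL}_n(\C)$ be the element of the global datum. It lies in $S_{\psi_v}$ for all $v$. If $m_2=0$, then $\tS_\psi=1$ and $s^n=1$. If $m_2>0$, then $\tS_\psi$ has order $2$ and is generated by $s^n$, and we put $s'=s^{n+1}$. In that case the condition at $u'$ ensures that $s^n$ is non-trivial in $\tS_{\psi_u}$.

\medskip\noindent\underline{Step 4:} We compare trace formulas. The stabilization \cite{MW16} for $\tG$ twisted by $\omega$ reads
\[ I_\tx{disc}(f,\omega)=\sum_{H^\flat}\iota(H^\flat)\,S^{H^\flat}_\tx{disc}(f^{H^\flat}), \]
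where the sum runs over the elliptic data. We take the part of this identity that has the infinitesimal character of $\psi$, and its Satake parameters at almost all places.

The $\tau_i$ are distinct and conjugate self-dual, so proper Levi subgroups contribute nothing to the left side. That side is therefore the trace of $f$ composed with $M_\omega$ on $\mc{A}_\psi(\tG)$. By Fact \ref{fct:glob} and Theorem \ref{thm:prod}, it equals
\begin{equation}\label{eq:left}
\iota(H)\Big(\prod_v\Theta_{\psi_v,s}(f_v)+\prod_v\Theta_{\psi_v,s'}(f_v)\Big).
\end{equation}
Here and below the term with $s'$ is absent if $m_2=0$.

On the right side we use the stable multiplicity formula \cite[Theorem 5.1.2]{Mok15}. It expands $S^{H^\flat}_\tx{disc}$ over the parameters of $H^\flat$. A discrete generic parameter contributes its stable character, divided by the order of its component group.

Consider a parameter of some $H^\flat$ that induces to $\psi$. By \cite{AC89} its cuspidal constituents consist of one $\tx{Gal}(L/E)$-conjugate of each $\tau_i'$. These have different dimensions, so each is conjugate self-dual. The conjugate dual of $(\tau'_i)^\gamma$ is $(\tau_i')^{\gamma^{-1}}$. Hence $\gamma^2=1$, and $\gamma=1$. The constituents are thus the $\tau'_i$ themselves. If $m_2>0$, they lie either on different factors, which gives the datum of $s$, or on the same factor, which gives the datum of $s'$. So the right side equals
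\begin{equation}\label{eq:right}
\iota(H)\Big(\prod_vT_{\psi_v,s}(f_v)+\prod_vT_{\psi_v,s'}(f_v)\Big).
\end{equation}

At each place $v\neq v_0$, either $\omega_v=1$ or $v$ is finite and split. By Fact \ref{fct:known}, the local factors of \eqref{eq:left} and \eqref{eq:right} agree at these places. They are non-zero distributions. Choose the $f_v$ for $v\neq v_0$ so that $\Theta_{\psi_v,s}(f_v)\neq0$. If $m_2>0$, then $\Theta_{\psi_u,s}$ and $\Theta_{\psi_u,s'}$ are linearly independent by Step 3 and Fact \ref{fct:loc}. We can then arrange in addition that $\Theta_{\psi_u,s'}(f_u)=0$. Equating \eqref{eq:left} and \eqref{eq:right} now gives $\Theta_{\varphi,s}(f_{v_0})=T_{\varphi,s}(f_{v_0})$ for every $f_{v_0}$.
\end{proof}

\appendix
\section*{Appendices}
\addcontentsline{toc}{section}{Appendices}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Globalizing characters of the norm-one torus}

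\begin{lem}\label{lem:gw}
Let $d$ be odd.
\begin{enumerate}
\item An element of $D(F)$ that is a $d$-th power at all places split in $E$ is a $d$-th power in $D(F)$.
\item Let $v_0$ be a non-split place and let $\omega_0$ be a character of $D(F_{v_0})$ of order $d$. There is $\omega\in\Omega$ of order $d$ that equals $\omega_0$ at $v_0$ and is trivial at all other non-split places.
\end{enumerate}
\end{lem}
\begin{proof}
The places of $E$ above split places have density one. By the Grunwald-Wang theorem \cite[\S9.1]{NSW08}, the given element $x$ equals $y^d$ for some $y\in E^\times$. Then $x^2=x/\bar x=(y/\bar y)^d$. As $d$ is odd, the first claim follows.

Let $N$ be the compact group $\prod_vD(F_v)$, taken over the non-split places. By the first claim, $N/N^d$ injects into $D(\A)/D(F)D(\A)^d$. Every character of $N/N^d$ therefore extends to that group.
\end{proof}

\subsection{Globalizing discrete parameters}

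The next lemma is a standard application of the simple trace formula, along the lines of \cite[Ch. 1]{AC89}. We give the argument because the groups of Subsection \ref{sub:char} need not have discrete series at infinity.

\begin{lem}\label{lem:glob}
Let $H$ be a quasi-split unitary group over a number field $F'$. Let $S_1$ be a finite set of finite non-split places, each with a discrete parameter $\varphi_v$. Let $S_2$ be a non-empty finite set of finite split places, each with a supercuspidal representation $\rho_v$. Then $H$ has a global parameter consisting of a single cuspidal representation, which equals $\varphi_v$ for $v\in S_1$ and is an unramified twist of $\rho_v$ for $v\in S_2$.
\end{lem}
\begin{proof}
For $v\in S_1$ let $f_v$ be the sum of pseudo-coefficients of the members of the packet of $\varphi_v$. Its elliptic regular orbital integrals are given by the complex conjugate of the stable character. They are thus constant on stable classes and not all zero. For $v\in S_2$ let $f_v$ be a suitable matrix coefficient of $\rho_v^\vee$, cut off to the elements with unit determinant. It acts only on unramified twists of $\rho_v$, and it has a non-zero elliptic regular orbital integral.

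By weak approximation there is a regular $\gamma\in H(F')$ at which all these orbital integrals are non-zero, and which is elliptic at one further finite place. At the remaining places choose $f_v\geq0$ with $f_v(\gamma)>0$. At the further place, take the support inside the elliptic regular set, and so small that only the stable class of $\gamma$ contributes to the trace formula. The geometric side is then a non-empty sum of positive multiples of one non-zero number. Hence some cuspidal representation $\sigma$ has $\tx{tr}\,\sigma(f)\neq0$.

Since $\sigma$ is supercuspidal at a split place, its parameter is a single cuspidal representation. For $v\in S_1$, the component $\sigma_v$ is therefore either tempered or fully induced from a proper Levi subgroup. The second case would give $\tx{tr}\,\sigma_v(f_v)=0$. So $\sigma_v$ is tempered, and it lies in the packet of $\varphi_v$.
\end{proof}

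\end{document}
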